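\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[Convex conductors with edges and corners]{Exponential decay of electromagnetic waves outside convex conductors with curved edges and corners}
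\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Maxwell's equations outside a convex perfect conductor with piecewise smooth boundary. Curved edges, corners and conical tips are allowed, and no lower bound is imposed on any curvature. We prove that the outgoing solution operator is bounded uniformly at high frequency, and that the local energy decays exponentially with no loss of derivatives. The main difficulty is to exclude waves that creep along a curved edge, where the fields are singular. We do so by selecting a scale in phase space and analyzing the resulting limit problems.
\end{abstract}

\maketitle

\noindent{\bf Key words.} Maxwell's equations, perfect conductor, edge diffraction, resolvent estimate, local energy decay.

\medskip
\noindent{\bf AMS subject classification.} 35B40, 35P25, 35Q61, 78A45.

\section{Introduction and statements of results}

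Lax, Morawetz, and Phillips \cite{LMP} proved that the local energy of an acoustic wave decays exponentially outside a star-shaped, sound-soft obstacle in $\R^3$. The counterpart in the frequency domain is the nontrapping estimate: the outgoing solution operator obeys the same high frequency bound as in free space. This estimate is also the basic input in the frequency-explicit analysis of numerical methods for scattering.

For scalar waves there are two classical routes to it. Multipliers require little regularity of the obstacle, see, e.g., \cite{CM}, but rely on the sign of a boundary term. Propagation of singularities \cite{MS}, or of defect measures \cite{Burq}, covers other boundary conditions but requires a smooth boundary. Baskin and Wunsch \cite{BW} obtained the estimate outside nontrapping polygons. Propagation and diffraction on manifolds with corners were studied by Melrose, Vasy, and Wunsch \cite{MVW} and, for differential forms, by Vasy \cite{Vasy}. Propagation along generalized rays does not by itself give decay, even outside a convex body. Such a ray can wind around the body by successive diffractions, or follow the rim of a cylinder forever.

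Less is known for Maxwell's equations. Multipliers handle certain penetrable obstacles \cite{CMS}, but on a perfect conductor the boundary term has no sign. An early claim of exponential decay for star-shaped conductors rests on a sign error, see \cite[Remark 1.3]{OSWZ}. Very recently, Oltman, Spence, Wunsch, and Zou \cite{OSWZ} proved the nontrapping estimate for {\it smooth} nontrapping conductors, using Yamamoto's propagation theorem \cite{Yam}. They report that it is the first frequency-explicit bound for a conductor other than a ball.

Here we treat convex conductors with edges and corners, such as finite cylinders, cones, hemispheres and lenses.

\begin{definition}\label{def}
A compact convex set $K\subset\R^3$ with nonempty interior is {\rm piecewise smooth} if near each point of $\partial K$ there is a $C^\infty$ diffeomorphism sending that point to $0$ and $K$ to a cone, and if this cone is a half-space or a quarter-space except at finitely many points.
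\end{definition}

The components of the set of half-space points are the {\it faces}. Those of the set of quarter-space points are the {\it edges}. The remaining points are the {\it vertices}, and their cones are arbitrary.

Set $\Omega=\R^3\setminus K$, $\Gamma=\partial K$, and $d(x)=\dist(x,K)$. Let $\nu$ be the unit normal pointing into $\Omega$. We write $B_R=\{|x|<R\}$, and $\|\cdot\|_S$ for the $L^2$ norm on $S$, fields being extended by zero to $K$. For $k>0$ and compactly supported $F_1,F_2\in L^2(\Omega)^3$, consider
\begin{equation}\label{Max}
\begin{cases}
\curl E=ikH+F_1,\quad \curl H=-ikE+F_2&\text{in }\Omega,\\
E\times\nu=0&\text{on }\Gamma,\\
H\times x-|x|E\to0&\text{as }|x|\to\infty.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
Let $K\subset B_R$ be a piecewise smooth convex body and let $k_0>0$. There is $C=C(K,R,k_0)$ such that, for all $k\ge k_0$ and all $F_1,F_2$ supported in $B_R$, the solution of \eqref{Max} satisfies
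\begin{equation}\label{main}
\|(E,H)\|_{B_R}\le C\|(F_1,F_2)\|_{B_R}.
\end{equation}
\end{theorem}

The operator $A(E,H)=(i\curl H,-i\curl E)$, with domain $H_0(\curl,\Omega)\times H(\curl,\Omega)$, is self-adjoint. The group $e^{-itA}$ solves $\partial_tE=\curl H$, $\partial_tH=-\curl E$ with $E\times\nu=0$.

\begin{theorem}\label{thm2}
Let $K\subset B_R$ be a piecewise smooth convex body. There are $C,c>0$ such that
\[
\|e^{-itA}U_0\|_{B_R}\le Ce^{-ct}\|U_0\|_\Omega\qquad(t\ge0)
\]
for all $U_0=(E_0,H_0)\in L^2(\Omega)^6$ supported in $B_R$ with $\dive E_0=\dive H_0=0$ in $\Omega$ and $H_0\cdot\nu=0$ on $\Gamma$.
\end{theorem}

\begin{remark}\rm
The dependence on $k$ in \eqref{main} is optimal, as one sees by multiplying a plane wave by a function in $C_c^\infty(\Omega\cap B_R)$. Our constants are not explicit. We do not treat flat screens, or convex bodies outside the class of Definition~\ref{def}.
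\end{remark}

The proof is by contradiction, in the manner of \cite{Burq}. If \eqref{main} fails, some sequence of solutions keeps its energy near $K$. An interior argument with wave packets \cite{CF} confines this energy to a layer of width $o(k^{-1/2})$ around $\Gamma$. On a face such confinement is impossible. We show this by complex scaling along the normals, an idea due to Sj\"ostrand and Zworski \cite{SZ}, combined with a Riccati factorization. The energy therefore lies on the edges. There we decompose it according to the distance from the edge and the angle of propagation, and select one dominant piece. Rescaling this piece gives either a classical transport problem or a wave problem in a plane sector. Each is shown to have no nonzero solution of slow growth.

Section~\ref{sc-freq} contains this analysis. The two theorems are derived from it in Section~\ref{sc-proof}.

\section{Frequency analysis}\label{sc-freq}

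Let $K\subset B_R$. Throughout this section, $k_n\to\infty$ and $U_n=(E_n,H_n)$ are fields on $\Omega$ such that
\begin{equation}\label{T1}
\curl E_n=ik_nH_n,\quad\curl H_n=-ik_nE_n\ \text{ in }\Omega\cap B_R,\qquad E_n\times\nu=0\ \text{ on }\Gamma.
\end{equation}
We also assume that, for some $R_1>R$ and every $R'>R_1$,
\begin{equation}\label{T2}
\|U_n\|_{B_{R'}}=O(1),\qquad\|(\Delta+k_n^2)U_n\|_{\Omega\cap B_{R'}}=o(k_n),\qquad\|U_n\|_{B_{R'}\setminus B_{R_1}}\to0.
\end{equation}
We pass to subsequences freely and usually omit $n$. Let $\mu$ be the weak limit of $|U_n|^2dx$. The next three propositions show that $\mu=0$.

\begin{proposition}\label{pro-int}
For all $\eta,R'>0$, we have $\|U_n\|_{B_{R'}\cap\{d\ge\eta k_n^{-1/2}\}}\to0$.
\end{proposition}

\begin{proposition}\label{pro-face}
The measure $\mu$ is carried by the edges. On each edge it either vanishes or has a positive density with respect to arc length.
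\end{proposition}

\begin{proposition}\label{pro-edge}
The measure $\mu$ vanishes on every edge.
\end{proposition}

We shall use the following compactness theorem \cite{Weber,Picard}, localized by cut-offs. It is usually stated with $F_n=0$, and one reduces to that case by subtracting a gradient.

\begin{lemma}\label{lem-W}
On a bounded Lipschitz domain in $\R^2$ or $\R^3$, let $\alpha$ be a bounded, measurable, symmetric, uniformly positive matrix function. Suppose that $u_n$, $\curl u_n$ and $\dive(\alpha u_n+F_n)$ are bounded in $L^2$, and that $F_n\to0$ in $L^2$. If the tangential traces of $u_n$ vanish, or the normal traces of $\alpha u_n+F_n$ vanish, then $(u_n)$ is precompact in $L^2$.
\end{lemma}

\subsection{Interior analysis - Proof of Proposition~\ref{pro-int}}

\subsubsection{A useful lemma}

Fix $\delta>0$. A {\it packet of size $M$} at $(x,\xi)$ is a function $\delta^{-3/2}e^{i\xi\cdot y}a((y-x)/\delta)$ of $y$ whose profile satisfies $|\partial^\beta a(Y)|\le M\langle Y\rangle^{-4}$ for $|\beta|\le4$. Two packets of size one have scalar product $O(\langle(x-x')/\delta\rangle^{-4}\langle\delta(\xi-\xi')\rangle^{-4})$. By Schur's test, every measurable family $a_{x,\xi}$ of packets of size $M$ satisfies
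\begin{equation}\label{Bessel}
\iint|\langle W,a_{x,\xi}\rangle|^2dx\,d\xi\lesssim M^2\|W\|^2.
\end{equation}

Fix $\varphi_0\in C_c^\infty(-1/4,1/4)$ with $\varphi_0(0)\ne0$. For $0<\eta<1$ put $\varphi=\eta^{-1/2}\varphi_0(\cdot/\eta)$. For $x\in\Omega$, let $\varphi_{x,\xi}$ be the packet with profile $\varphi\otimes\varphi\otimes\varphi$ in a measurably chosen orthonormal basis with first vector $\nabla d(x)$. Set $\cT W(x,\xi)=\langle W,\varphi_{x,\xi}\rangle$. Let $S\subset\{d\ge\eta\delta\}$ and let $S'$ be its $\eta\delta/2$-neighborhood. Plancherel's theorem in $\xi$ gives, with absolute constants,
\begin{equation}\label{Planch}
\|\cT W\|_{S\times\R^3}\lesssim\|W\|_{S'},\qquad\|W\|_S\lesssim\|\cT W\|_{S'\times\R^3}.
\end{equation}
Moreover, $(\Delta+|\xi|^2)\varphi_{x,\xi}$ is a packet of size $C_\eta(|\xi|/\delta+\delta^{-2})$. Hence, if $k\delta\ge1$,
\begin{equation}\label{offshell}
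\|\cT W\|_{S\times\{||\xi|-k|>k/10\}}\le C_\eta\big((k\delta)^{-1}\|W\|_{S'}+k^{-2}\|(\Delta+k^2)W\|_{S'}\big).
\end{equation}

\begin{lemma}\label{lem-int}
For $\eta,\eps\in(0,1)$ there is $C=C(\eta,\eps)$ with the following property. Let $k,\delta>0$ and let $\mathcal A\subset\{d\ge\eta\delta\}\times\R^3$ be measurable. Let $N_1$ be the set of points of $\{d>\eta\delta/4\}$ at distance less than $C\delta$ from
\[
\{x+2\delta^2s\xi:\ (x,\xi)\in\mathcal A,\ |s|\le1\},
\]
and define $N_2$ in the same way with $1/2\le|s|\le1$. Then
\[
\|\cT W\|_{\mathcal A}\le\eps\|W\|_{N_1}+C\delta^2\|(\Delta+k^2)W\|_{N_1}+C\|W\|_{N_2}.
\]
\end{lemma}

\begin{proof}
We first claim that, for $b\ge\eta$ and $v\in\R$, there is a function $\Phi(s,Y)$ supported in $\{|s|<1,\ Y+b+2vs>\eta/4\}$ such that
\[
(i\partial_s+\partial_Y^2)\Phi=\delta_{s=0}\otimes\varphi+a+c .
\]
Here $c=0$ for $|s|\le1/2$, and $[a]:=\max_{j\le4}\sup\langle Y\rangle^4|\partial_Y^ja|\le\eps$. In addition, $\Phi(s,\cdot)$, $a(s,\cdot)$, $c(s,\cdot)$ lie in a bounded subset of $\mathcal S(\R)$ depending only on $\eta$ and $\eps$.

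By time reversal we may take $v\ge0$. Let $u=e^{is\partial_Y^2}\varphi$. It vanishes to infinite order at $s=0$ off $\supp\varphi$, so $|\partial_Y^ju|\le C_{j,N}|s|^N|Y|^{-3N}$ for $|Y|\ge\eta/2$ and $|s|\le1$. Take $\beta\in C_c^\infty(-1,1)$ equal to one on $[-1/2,1/2]$. Take a smooth $\zeta$ equal to zero below $\eta/3$ and to one above $\eta/2$. Put
\[
\Phi_0=-i\,1_{s>0}\,\beta(s)\,\zeta(Y+b+2vs)\,u.
\]
The term containing $\beta'$ is of type $c$. The terms containing derivatives of $\zeta$ form a smooth function $a_0$ supported in $|Y|\ge b/2+2|vs|$. Its Schwartz seminorms in $Y$ tend to zero as $b+v\to\infty$. This proves the claim outside a compact set of parameters.

For the remaining parameters, apply the Galilean transformation that makes the boundary stationary. The functions $a_0$ become elements of $C_c^\infty(Q)$, where $Q=(-1,1)\times(\eta/4,\infty)$, and form a precompact set for $[\,\cdot\,]$. It thus suffices to show that the functions
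\[
(i\partial_s+\partial_Y^2)\Phi_1+c_1,\qquad\Phi_1\in C_c^\infty(Q),\quad c_1\in C_c^\infty(Q\cap\{|s|>1/2\}),
\]
are dense in $C_c^\infty(Q)$ for this norm. A continuous functional annihilating them is a distribution $f$ on $Q$, supported in $|s|\le1/2$, with $(-i\partial_s+\partial_Y^2)f=0$. Pairing it with $e^{i\lambda s}$ gives
\[
f_1(\lambda)\cosh(\sqrt\lambda Y)+f_2(\lambda)\sinh(\sqrt\lambda Y)/\sqrt\lambda
\]
with $f_1,f_2$ entire. For $\lambda>0$ this function is tempered in $Y$, so $f_2=-\sqrt\lambda f_1$. Thus $f_2^2=\lambda f_1^2$ on $\mathbb C$. Comparing the orders of vanishing at $0$ gives $f_1=f_2=0$, and the claim follows.

Now take $b=d(x)/\delta$ and $v=\delta\xi\cdot\nabla d(x)$. Multiply $\Phi(s,Y_1)$ by $e^{is\Delta}(\varphi\otimes\varphi)(Y_2,Y_3)$ and cut it off at $|Y|\le C$. Call the result $\widetilde\Phi$. For large $C$, its error of type $a$ has size $O_\eta(\eps)$. By convexity of $d$, the function
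\[
\delta^{-3/2}e^{i(\xi\cdot y-|\xi|^2t)}\,\widetilde\Phi\big(t/\delta^2,(y-x-2t\xi)/\delta\big)
\]
is supported in $\{d(y)>\eta\delta/4\}$. Test against it the equation $(i\partial_t+\Delta)(e^{-ik^2t}W)=e^{-ik^2t}(\Delta+k^2)W$. We obtain
\[
|\cT W(x,\xi)|\le\int_{-1}^1\big(|\langle W,a_s\rangle|+|\langle W,c_s\rangle|+\delta^2|\langle(\Delta+k^2)W,\Phi_s\rangle|\big)ds.
\]
Here $a_s,c_s,\Phi_s$ are packets at $(x+2\delta^2s\xi,\xi)$, of sizes $O_\eta(\eps),C,C$, supported in $N_1,N_2,N_1$ respectively. The shear preserves $dx\,d\xi$, so \eqref{Bessel} gives the lemma after renaming $\eps$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{pro-int}}

Take $R'>R_1$ and $\delta^2=10R'/k$. Apply Lemma~\ref{lem-int} with
\[
\mathcal A=\{|x|\le2R',\ d(x)\ge\eta\delta,\ ||\xi|-k|\le k/10\}.
\]
For large $n$, the set $N_1$ lies in a fixed ball and $N_2$ lies outside $B_{R_1}$. By \eqref{T2}, $\limsup\|\cT U\|_{\mathcal A}\lesssim\eps$. Since $\eps$ and $\eta$ are arbitrary, we conclude by \eqref{Planch} and \eqref{offshell}. \qed

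\subsection{Analysis on faces and at vertices - Proof of Proposition~\ref{pro-face}}

\subsubsection{Some useful lemmas}

In coordinates with metric $g$, let $E_j,H_j$ be the covariant components of a field, and put $\sD^j=\sqrt g\,g^{jl}E_l$ and $\sB^j=\sqrt g\,g^{jl}H_l$. We write $U^\sharp=(\sD^j,H_j)_{j}$. In normal coordinates $(y_1,y_2,t)$ over a face, where $t=d$, the system \eqref{T1} gives
\begin{equation}\label{BC}
\sD^1=\sD^2=H_t=0,\qquad\partial_t\sD^t=\partial_tH_1=\partial_tH_2=0\qquad\text{at }t=0.
\end{equation}
An $H^2$ field satisfying \eqref{BC} is called {\it admissible}. These are Dirichlet and Neumann conditions, and $(\Delta+k^2)U=0$. Elliptic regularity at scale $1/k$ therefore yields
\begin{equation}\label{crude}
\|\nabla^jU\|_{B(x,c/k)}\le C_ck^j\|U\|_{B(x,2c/k)},\qquad j\le2,
\end{equation}
whenever the larger ball lies in $B_R$ and meets $\Gamma$ at most in one uniformly smooth face.

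\begin{lemma}\label{lem-face}
Let $F$ be an open part of a face, relatively compact in a coordinate patch of a smooth extension of that face. There are $t_0,C>0$ such that, for $k>0$, $\delta,\eta\in(0,1]$, and admissible $V$ compactly supported in $F\times[0,t_0)$,
\[
\|V\|_{t<\eta\delta}\le C\eta^{1/2}\big(\|V\|+\delta^2\|\nabla V\|+\delta^2\|(\Delta+k^2)V\|\big).
\]
\end{lemma}

\begin{proof}
Up to a first order operator with bounded coefficients, $\Delta$ acts on each component of $V^\sharp$ as $\partial_t^2-Q(t)$, where $Q(t)=-\partial_ig^{ij}(y,t)\partial_j$. In terms of the principal directions $e_l$ and curvatures $\kappa_l\ge0$,
\[
\langle Q(t)u,u\rangle=\int_F\sum_{l=1}^2(1+t\kappa_l)^{-2}|e_l\cdot\nabla u|^2dy.
\]
Use this formula for all $t\ge0$, and set $P(t)=Q(t)-k^2-i\delta^{-2}$. By duality, it suffices to prove the following. If $f\in L^2$ is supported in $t\le\eta\delta$, then $-u''+Pu=f$ has a weak solution with either boundary condition at $t=0$ such that
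\begin{equation}\label{dual}
\|u\|\le(2\eta)^{1/2}\delta^2\|f\|.
\end{equation}
We prove this for the Galerkin projection onto any finite dimensional subspace of $H_0^1(F)$. The real part of the energy identity then bounds the gradients and allows a weak limit.

The matrix $Q(t)$ is bounded and holomorphic for $\Re t\ge0$. By convexity, $\Im\langle Q(t)u,u\rangle\le0$ for $0\le\arg t\le\pi/2$. For $t\ge0$ and $\vartheta=\arg\omega\in[0,\pi/2)$, the Lax--Milgram lemma gives a unique $v\in H^1(0,\infty)$ with
\[
-\omega^{-2}v''(s)+P(t+\omega s)v(s)=0,\qquad v(0)=v_0.
\]
The vector $N(t)v_0=-\omega^{-1}v'(0)$ is holomorphic in $\omega$ near this sector. It is constant for $\omega>0$, by scaling, and hence independent of $\omega$. For $\omega=e^{i\vartheta}$, integration by parts gives
\[
\Im\big(e^{-i\vartheta}\langle Nv_0,v_0\rangle\big)\le-\sin(2\vartheta)\|v'\|^2-\delta^{-2}\|v\|^2\le-\delta^{-1}\sqrt{\sin2\vartheta}\,|v_0|^2.
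\]
Letting $\vartheta\to\pi/2$, and then taking $\vartheta=\pi/4$, we get
\[
\Re\langle N(t)v_0,v_0\rangle\ge0,\qquad\|N(t)^{-1}\|\le\delta.
\]

Decaying solutions of the homogeneous equation satisfy $v'=-Nv$, so $N'=N^2-P$. Let $u$ be the $H^1$ solution with source $f$, and put $p=u'+Nu$. Then $p'=Np-f$, and $p=0$ for $t\ge\eta\delta$. The sign of $\Re N$ gives
\[
|p(t)|\le\|f\|_{L^1},\qquad|u(t)|\le|u(0)|+t\|f\|_{L^1}.
\]
In the Dirichlet case $u(0)=0$, and in the Neumann case $u(0)=N(0)^{-1}p(0)$. Thus $|u|\le2\delta\|f\|_{L^1}$ on $[0,\eta\delta]$. The imaginary part of the energy identity yields $\delta^{-2}\|u\|^2\le2\delta\|f\|_{L^1}^2\le2\eta\delta^2\|f\|^2$, which is \eqref{dual}.
\end{proof}

The next lemma justifies the classical stress identity for singular fields.

\begin{lemma}\label{lem-flow}
Let $X$ be a Lipschitz vector field supported in $B_R$ whose flow $X_s$ preserves $\Omega$. Regard $E,H$ as one-forms. Then $\|X_s^*U-U\|\lesssim k|s|\,\|U\|_{B_R}$ for $|s|\le1$. If $X$ is smooth, then
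\begin{equation}\label{stress}
\int_\Omega\big(2DX-(\dive X)I\big):\Re(E\otimes\bar E+H\otimes\bar H)\,dx=0.
\end{equation}
\end{lemma}

\begin{proof}
Cartan's formula and density give
\[
X_s^*E-E=\nabla p_s+\int_0^sX_t^*(ikH\times X)\,dt,\qquad p_s\in H_0^1(\Omega\cap B_R).
\]
The field $E$ is orthogonal to $\nabla p_s$ and to $\nabla(p_s\circ X_{-s})$. A change of variables thus gives $|\langle X_s^*E-E,\nabla p_s\rangle|\lesssim|s|\,\|E\|_{B_R}\|\nabla p_s\|$. Hence $\|\nabla p_s\|\lesssim k|s|\,\|U\|_{B_R}$. The same argument applies to $H$, with no condition on $p_s$ at $\Gamma$, because $H\cdot\nu=0$.

Consequently $\|X_s^*E\|_{B_R}^2-\|E\|_{B_R}^2=2s\Re\langle ikH\times X,E\rangle+o(s)$. The corresponding term for $H$ is the opposite of this one. So $\|X_s^*U\|^2_{B_R}$ has derivative zero at $s=0$. By a change of variables, this derivative is the integral in \eqref{stress}.
\end{proof}

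\subsubsection{Proof of Proposition~\ref{pro-face}}

By Proposition~\ref{pro-int}, $\mu$ is carried by $\Gamma$. Near a point of a face, multiply $U$ by a cut-off that is independent of $t$ near $t=0$. Lemma~\ref{lem-face} with $\delta=k^{-1/2}$ and \eqref{crude} bound the energy in $\{d<\eta k^{-1/2}\}$ by $C\eta$. With Proposition~\ref{pro-int}, this shows that $\mu$ vanishes on the faces.

Let $\Theta\ge0$ be the weak limit of $\Re(E\otimes\bar E+H\otimes\bar H)dx$. Then $\tr\Theta=\mu$, and \eqref{stress} holds for $\Theta$. At a vertex $x_0$, use $X=\zeta(y/\eps)\,y\cdot\partial_y$ in the chart of Definition~\ref{def}, with $\zeta$ a cut-off. Here $DX(x_0)=I$ and $DX$ is bounded uniformly in $\eps$. Thus $\mu(\{x_0\})\lesssim\mu(B(x_0,C\eps)\setminus\{x_0\})\to0$.

Near an edge $\gamma$, use coordinates $(z,x_1,x_2)$, where $z$ is the arc length of the nearest point of $\gamma$ and $x_1,x_2$ define the two faces. The following fields are cut off in $x$. For $X=f(z)\,x\cdot\partial_x$, the matrix in \eqref{stress} equals $-2f\gamma'\otimes\gamma'$ on $\gamma$. Hence $\Theta\gamma'=0$. The choice $X=f(z)\partial_z$ then gives $|\int f'd\mu|\lesssim\int|f|\,d\mu$. Thus $\mu=m(z)dz$ with $|m'|\lesssim m$ locally. Such an $m$ is positive everywhere on the edge or vanishes identically. \qed

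\subsection{Analysis along an edge - Proof of Proposition~\ref{pro-edge}}

\subsubsection{Adapted coordinates}

Let $\gamma(z)$ be an edge, parametrized by arc length. If it is not straight, fix a compact interval $I$ on which $\gamma''\ne0$ and put $p=1$. If it is straight, fix any compact interval $I$ and put $p=2$. Let $S_z$ be the part of the plane $\gamma'(z)^\perp$ outside the tangent cone of $K$. It is a sector of opening in $(\pi,2\pi)$.

Let $\nu_1,\nu_2$ be the normals of the two faces along $\gamma$. Convexity gives $\gamma''\cdot\nu_i\le0$. Put $\nu_*=(\nu_1+\nu_2)/|\nu_1+\nu_2|$. Then
\begin{equation}\label{curv}
\gamma''\notin S_z\quad\text{and}\quad\gamma''\cdot\nu_*\le-c<0\quad\text{on $I$, if }p=1.
\end{equation}
If $p=2$, the $\nu_i$ are constant, because a plane supporting $K$ at an interior point of a segment contains that segment.

Let $\Sigma=\R^2\setminus\{x_1\le0,\,x_2\le0\}$ and $r=|x|$. For coefficients, $O(r^j)$ denotes a function with $|\partial_z^l\partial_x^\beta f|\le C_{l,\beta}r^{j-|\beta|}$. Let $\sigma_i(z,y)$, $y\le0$, parametrize by arc length the intersection of the $i$th face with the normal plane at $\gamma(z)$. The maps
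\[
\Phi_1=\sigma_1(z,x_2)+x_1\nu(\sigma_1(z,x_2)),\qquad\Phi_2=\sigma_2(z,x_1)+x_2\nu(\sigma_2(z,x_1))
\]
are normal coordinates. They have the form $\gamma(z)+L_i(z)x+O(r^2)$, with $L_i$ isometric. By reparametrizing the polar angle, choose diffeomorphisms $\Psi(z,\cdot):\Sigma\to S_z$, smooth in $z$ and homogeneous of degree one, with $|\Psi|=r$ and $\Psi=L_ix$ near the $i$th side. If $p=2$, take $\Psi$ independent of $z$. With angular cut-offs $\zeta_i$ near the sides, set
\[
\Phi=\gamma+\Psi+\sum_i\zeta_i\,(\Phi_i-\gamma-L_ix).
\]
For $r\le8\rho_1$, with $\rho_1$ a small power of two, this is a bi-Lipschitz chart of $\Omega$. It coincides with normal coordinates in an angular neighborhood of each face. Let $g_0$ be the pull-back of the Euclidean metric by $\Psi(z,\cdot)$. Differentiation gives
\begin{equation}\label{metric}
g^{zz}=1+2\gamma''\cdot\Psi+O(r^2),\qquad g^{zj}=O(r^p),\qquad g^{ij}=g_0^{ij}+O(r).
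\end{equation}
For $p=2$ we used $\gamma'\cdot(\Phi-\gamma)=O(r^3)$. On the components $U^\sharp$, the operator $\Delta+k^2$ becomes
\begin{equation}\label{P}
P=k^2+g^{zz}\partial_z^2+\cL+O(r^p)\partial_z\partial_x+O(1)\partial_z,
\end{equation}
where $\cL=g^{ij}\partial_i\partial_j+O(r^{-1})\partial_x+O(r^{-2})$. The conditions \eqref{BC} commute with Fourier multipliers in $z$.

Fix cut-offs $\chi,\tilde\chi$ in the interior of $I$, with $\chi\not\equiv0$ and $\tilde\chi=1$ near $\supp\chi$. Put $w=\chi U^\sharp$. Extend the coefficients to $z\in\R$ by composing with a smooth map $\R\to I$ that is the identity near $\supp\tilde\chi$ and is constant near $\pm\infty$. Norms of $U$ are taken over $z\in I$.

\subsubsection{Some useful lemmas}

We use a parameter $\theta\in[\theta_0,\theta_1]$, which measures the angle between a wave and the edge. The endpoints are powers of two. The upper one is a large constant, and $\theta_0\simeq A_0k^{-p/(p+2)}$ with $A_0$ large depending on $\theta_1$. Set
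\[
\lambda=\lambda_\theta=\frac{k^2+\partial_z^2}{k^2\theta^2},\qquad\Lambda=i+\lambda,\qquad\tau=\frac1{k\theta^2}\lesssim A_0^{-2}.
\]
For $\psi\in C_c^\infty(\R)$ and $b(z)$ with bounded derivatives, we have
\begin{equation}\label{comm}
\|\Lambda^{-1}[\lambda,b]\|+\|[\psi(\lambda),b]\Lambda\|+\|\Lambda[\psi(\lambda),b]\|\lesssim\tau.
\end{equation}
The first bound follows from $\|\Lambda^{-1}\partial_z\|\lesssim k$. Next, the convolution kernel of $\psi(\lambda)$ has first absolute moment $O(\tau)$, so $\|[\psi(\lambda),b]\|\lesssim\tau$. The remaining bounds follow from $[\psi,b]\Lambda=[\psi\Lambda,b]-\psi[\lambda,b]$ and its adjoint.

\begin{lemma}\label{lem-shell}
Let $\psi\in C_c^\infty(\R)$, and define the field $V$ by $V^\sharp=\tilde\chi\psi(\lambda)w$. Suppose that $s\le2\rho_1$, $k\theta s\ge1/L$ and $s^p\le L\theta^2$. Put $O=\{s<r<2s\}$ and $O'=\{s/2<r<4s\}$. Then $V$ is admissible on $O$ and, for $j\le2$,
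\begin{align}
\|\Lambda^{-1}\nabla_x^jw\|_O&\le C_L(k\theta)^j\|U\|_{O'},\label{sh1}\\
\|(\Delta+k^2)V\|_O&\le C_Lk\|U\|_{O'},\label{sh2}\\
\|\nabla_x^jV\|_O&\le C_L(k\theta)^j\big(\|\psi(\lambda)w\|_{O'}+\tau\|U\|_{O'}\big).\label{sh3}
\end{align}
The same holds for any fixed pair of strictly nested shells of size $s$.
\end{lemma}

\begin{proof}
On an intermediate shell, \eqref{crude} gives $\|Pw\|\lesssim k\|U\|_{O'}$. By \eqref{crude} and \eqref{P}, on that shell
\[
\|\Lambda^{-1}\cL w\|\lesssim(k^2\theta^2+k^2s^p+k)\|U\|_{O'}\lesssim k^2\theta^2\|U\|_{O'}.
\]
The function $v=\Lambda^{-1}w$ satisfies \eqref{BC} and $\cL v=\Lambda^{-1}\cL w+\Lambda^{-1}[\lambda,\cL]v$. For a radial cut-off $\zeta$ at scale $s$, the two-dimensional elliptic estimate at each $z$ gives
\[
\|\zeta^2\nabla_x^2v\|+s^{-1}\|\zeta\nabla_xv\|\lesssim\|\zeta^2\cL v\|+s^{-2}\|v\|_{\supp\zeta}.
\]
By \eqref{comm}, the commutator is absorbed when $A_0$ is large, independently of $L$. Interpolation then gives \eqref{sh1}.

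By \eqref{comm}, \eqref{crude} and \eqref{sh1}, we have $\|[P,\psi(\lambda)]w\|\lesssim\tau k^2\theta^2\|U\|_{O'}=k\|U\|_{O'}$. The commutator with $\tilde\chi$ obeys the same bound, which proves \eqref{sh2}. Finally, apply the elliptic estimate to $v=\psi(\lambda)w$. Here
\[
\|\zeta^2\cL v\|\lesssim k^2\theta^2\|v\|_{O'}+k\theta^2\|\zeta^2\nabla_xv\|+k\|U\|_{O'},
\]
and the middle term is absorbed by interpolation. This gives \eqref{sh3}.
\end{proof}

Next to the edge we use the longitudinal components, as in waveguide theory. Let $\perp$ denote the two $x$-components and let $J$ be rotation by $\pi/2$. For a suitable orientation, Maxwell's equations give
\begin{equation}\label{first}
\nabla_xE_z=\partial_zE_\perp+ikJ\sB^\perp,\qquad ik\sD^z=\dive_xJH_\perp,\qquad\dive_x\sD^\perp=-\partial_z\sD^z.
\end{equation}
They also give the dual equations, obtained by replacing $(E,H)$ with $(H,-E)$. The zero extension of $E$ has curl $ikH$. Therefore $E_z$ has zero trace on $\partial\Sigma$, as a distribution in $z$. For the same reason, the two dual divergence equations may be tested with $H^1$ functions that do not vanish on $\partial\Sigma$.

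The $2\times2$ matrix $\alpha=(\sqrt g\,g^{ij})$ satisfies $\alpha J\alpha=(\det\alpha)J=g_{zz}J$. Multiply the first equation of \eqref{first} by $\chi\alpha$, take the divergence, and use the other two. We obtain
\begin{equation}\label{long}
\dive_x\big(\alpha\nabla_x(\chi E_z)\big)=\dive_x\big(ik\theta^2\lambda J\chi H_\perp+\mathfrak r\big),
\end{equation}
where
\[
\mathfrak r=kO(r^p)w+\partial_z(O(r^p)w)+O(1)U^\sharp+k^{-1}\partial_z(O(1)U^\sharp).
\]
The function $\chi H_z$ satisfies the dual equation, with the natural boundary condition.

\begin{lemma}\label{lem-long}
In the setting of Lemma~\ref{lem-shell}, suppose also that $k\theta s\le L$. Then
\[
\|\Lambda^{-1}\chi(E_z,H_z,\sD^z,\sB^z)\|_{r<s}+s\|\Lambda^{-1}\chi\nabla_x(E_z,H_z)\|_{r<s}\le C_L\theta\|U\|_{r<4s}.
\]
\end{lemma}

\begin{proof}
Normalize $\|U\|_{r<4s}=1$ and put $v=\Lambda^{-1}\chi E_z$. By \eqref{first}, $v\in L_z^2H_x^1$. We have $\sD^z=\sqrt g\,g^{zz}E_z+O(r^p)E_\perp$. The second equation of \eqref{first} and \eqref{sh1} therefore give $\|v\|_O\lesssim\theta$.

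Apply $\Lambda^{-1}$ to \eqref{long} and test with $\zeta^2v$, where $\zeta=1$ for $r\le s$ and $\zeta=0$ for $r\ge2s$. The commutator with $\alpha$ is absorbed by \eqref{comm}. We get
\[
\|\zeta\nabla_xv\|\lesssim s^{-1}\|v\|_O+k\theta^2+ks^p+1\lesssim\theta/s.
\]
Poincar\'e's inequality bounds $v$, and hence also $\Lambda^{-1}\chi\sD^z$. The dual components are treated in the same way.
\end{proof}

The last lemma needs no boundary condition. It is a variant, with a linear potential, of the Rellich theorem of Bonnet-Ben Dhia, Fliss, Hazard, and Tonnoir \cite{BFHT}.

\begin{lemma}\label{lem-Stark}
Let $S\subset\R^2$ be an open sector of opening in $(\pi,2\pi)$, let $0\ne Q\notin S$, and let $\lambda\in\R$. Suppose that $\Delta u+(\lambda-Q\cdot y)u=0$ in $S$, and that $\|u\|^2_{|y|<L}\lesssim L^\sigma$ for $L\ge1$, with $\sigma<1/2$. Then $u=0$.
\end{lemma}

\begin{proof}
Consider the unit vectors $e$ in the interior of the polar cone of $\R^2\setminus S$. They satisfy $Q\cdot e<0$ and $\{e\cdot y\ge0\}\setminus\{0\}\subset S$. For given $y$, those with $0<e\cdot y<1$ form a set of measure $O(\langle y\rangle^{-1})$. By Fubini's theorem we can choose $e$ so that $u\in L^2(\{0<e\cdot y<1\})$.

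Take coordinates with $y_1=e\cdot y$, and let $u_L=\zeta(y/L)u$ for a cut-off $\zeta$. On $\{y_1>0\}$, Caccioppoli's inequality shows that $u_L$ solves the equation with a source $F_L$ of norm $O(L^{(\sigma-1)/2})$. Diagonalize the self-adjoint operator $T=-\partial_2^2+Q_2y_2$. The component of $u_L$ with spectral parameter $t$ satisfies
\[
v''+(|Q_1|y_1+\lambda-t)v=f,\qquad v=0\text{ for }y_1\ge CL.
\]
Fix $t_0$. For $t\le t_0$, the two Airy solutions are $O(\langle y_1\rangle^{-1/4})$ on $y_1\ge0$, uniformly in $t$, and their Wronskian does not depend on $t$. Variation of constants gives $|v|\lesssim L^{1/4}\|f\|$. Hence
\[
\|1_{T\le t_0}u_L\|_{0<y_1<1}\lesssim L^{\sigma/2-1/4}\to0.
\]
Since $t_0$ is arbitrary, $u$ vanishes on the strip. By analyticity it vanishes on $S$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{pro-edge}}

Suppose that $\mu$ does not vanish on $\gamma$. By Proposition~\ref{pro-face}, $\liminf\|w\|_{r\le\rho_1}>0$. Fix a smooth even function $\phi$, nonincreasing on $\R_+$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Lemma~\ref{lem-flow}, applied to a cut-off of $\partial_z$, gives $\|\partial_zw\|_{r\le\rho_1}\lesssim k$. We can thus fix $\theta_1$ so that
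\begin{equation}\label{mass}
\liminf\|\tilde\chi\phi(\lambda_{\theta_1})w\|_{r\le\rho_1}>0.
\end{equation}

Put $\psi^0=\phi$ and $\psi^\pm(t)=(\phi(t)-\phi(4t))1_{\pm t>0}$. To powers of two $\rho\le\rho_1$ and $\theta\in[\theta_0,\theta_1]$ we attach
\[
\ell=\frac\rho\theta,\qquad h=\frac1{k\rho\theta},\qquad q=\frac{\rho^p}{\theta^2}.
\]
These are a transit length, an effective semiclassical parameter, and the strength of the bending. Note that $\tau=h\ell$.

A {\it cell} is a triple $\mathsf c=(\rho,\theta,\iota)$ with $h\le1$, $q\le1$ and $\iota\in\{0,+,-\}$. We allow $\iota=0$ only if $q>1/4$ or $\theta=\theta_0$. Every cell has $\ell\le1$. Its {\it region} is the disc $\{r\le\rho\}$ if $h>1/2$, and the shell $\{\rho/2<r\le\rho\}$ otherwise. Its {\it mass} $m(\mathsf c)$ is the squared norm of $\psi^\iota(\lambda_\theta)w$ on its region. We denote by $V$ the corresponding field of Lemma~\ref{lem-shell}.

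For $\rho/2<r\le\rho$, let $\theta(r)$ be the least power of two with $\theta(r)\ge\theta_0$ and $\theta(r)^2\ge\rho^p$. For $\theta\ge\theta(r)$,
\begin{equation}\label{part}
\phi(\lambda_\theta)=\psi^0(\lambda_{\theta(r)})+\sum_{\theta(r)<\theta'\le\theta}\ \sum_\pm\psi^\pm(\lambda_{\theta'}).
\end{equation}
Since $A_0$ is large, each term belongs to a cell whose region contains $r$. The symbols are nonnegative and have bounded overlap.

We record a consequence of Lemma~\ref{lem-face}. Given a cell, let $O$ be a shell of size between $\rho/L$ and $\rho$. Near each face, multiply $V$ by a cut-off in $x$ at that scale, with zero normal derivative. By \eqref{sh3}, the commutator with $\Delta$ costs a factor $k\theta/\rho=k/\ell$. Using \eqref{sh2} and $\delta=(\ell/k)^{1/2}=\rho h^{1/2}$, we obtain
\begin{equation}\label{layer}
\|V\|_{O\cap\{d<\eta(\ell/k)^{1/2}\}}\le C_L\eta^{1/2}\big(\|\psi^\iota(\lambda)w\|_{O'}+\ell\|U\|_{O'}\big).
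\end{equation}

Fix $a\in(0,1/6)$. A further smallness condition, depending only on the geometry, is imposed in Step 3.

\medskip
\noindent{\bf Step 1: $M_n:=\sum_{\mathsf c}\ell^{-a}m(\mathsf c)\to\infty$.}
Suppose that $M_n$ is bounded along a subsequence, and insert \eqref{part} in \eqref{mass}. The cells with $\ell<\eps$ contribute $O(\eps^{a/2})$. We show that the other cells contribute $o(1)$, which contradicts \eqref{mass}.

Among the cells with $\ell\ge\eps$, there are $O_\eps(1)$ shell cells for each $\rho$, and $O_\eps(1)$ disc cells in all. The distance $d$ is comparable to $\dist(x,\partial\Sigma)$, and the multipliers act only in $z$. By Proposition~\ref{pro-int}, their total contribution on $\{d\ge\eta k^{-1/2}\}$ tends to zero. By \eqref{layer}, the shell cells contribute $O_\eps(\eta^{1/2})$ on the complement.

For large $n$, disc cells with $\ell\ge\eps$ occur only if $p=2$, and then $\rho\simeq\theta\simeq k^{-1/2}$. By \eqref{layer} again, it suffices to show that they do not concentrate in $\{r<\rho/L\}$ as $L\to\infty$. Their longitudinal components are $O(\theta)$ by Lemma~\ref{lem-long}. Put $u=\psi^\iota(\lambda)\chi E_\perp$. Then $\psi^\iota(\lambda)\chi\sD^\perp=\alpha_0u+F$, where $\alpha_0=(\sqrt{g_0}\,g_0^{ij})$ is independent of $z$ and $\|F\|_{r<2\rho}\lesssim\rho$. By scaling and a contradiction argument, Lemma~\ref{lem-W} gives for each $\eps'>0$ an $L$ such that, at every $z$,
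\[
\|u\|_{r<\rho/L}\le\eps'\big(\|u\|+\rho\|\curl_xu\|+\rho\|\dive_x(\alpha_0u+F)\|\big)+C_{\eps'}\|F\|.
\]
The norms on the right are over $r<2\rho$. The bracket is bounded in $L_z^2$ by \eqref{first}, its dual, and Lemma~\ref{lem-long}. The same argument applies to $H_\perp$, and Step 1 follows.

\medskip
\noindent{\bf Step 2: Selection of a cell.}
Let $|\mathsf c-\mathsf c'|=|\log_2(\rho/\rho')|+|\log_2(\theta/\theta')|$, and put
\[
m^*(\mathsf c)=\sum_{\mathsf c'}\frac{(\ell/\ell')^a\,m(\mathsf c')}{(1+|\mathsf c-\mathsf c'|)^3},\qquad
e(\mathsf c)=\ell\int\Big(\min\Big\{\frac r\rho,\frac\rho r\Big\}+h+(2-p)q\Big)|U|^2,
\]
where the integral is over the chart. Clearly $\sum\ell^{-a}m^*\lesssim M_n$. For fixed $\ell$, we have $h=\ell/(k\rho^2)\le1$ and, if $p=1$, $q=\ell^2/\rho\le1$. The weight in $e$ thus has a bounded sum over $\rho$, and $\sum\ell^{-a}e\lesssim1$. Hence for each $n$ there is a cell with
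\[
m>0,\qquad m^*+M_ne\lesssim m.
\]

Fix this cell, write $\psi=\psi^\iota(\lambda_\theta)$, and multiply $U_n$ by a constant so that $m=1$. From now on only \eqref{T1} is used. We have $e\to0$, so $\ell\to0$ and $\rho\to0$. Let $h\to h_*$ and $q\to q_*$.

If $p=2$, then $q=\ell^2\to0$. A cell with $\iota=0$ has $q\gtrsim1$. Thus
\begin{equation}\label{cases}
q_*=0\ \Longrightarrow\ \iota=\pm,\qquad\qquad q_*>0\ \Longrightarrow\ p=1\text{ and }\theta\to0.
\end{equation}
For $j\ge0$ with $2^{j+1}\rho\le\rho_1$, and for each fixed $L$, we have
\begin{equation}\label{growth}
\|\psi w\|^2_{2^j\rho<r\le2^{j+1}\rho}\lesssim2^{2aj},\qquad\|\psi w\|_{\rho/L<r<L\rho}\le C_L,\qquad\ell\|U\|^2_{\rho/L<r<L\rho}\to0.
\end{equation}
Indeed, on the $j$th outer shell, $\psi$ is the symbol of a cell or is dominated by $\psi^0(\lambda_{\theta(r)})$. That cell has $\ell'\lesssim2^j\ell$ and lies at distance $O(1+j)$, so $m^*\lesssim1$ gives the first bound. The second involves boundedly many cells at bounded distance. The third follows from $e\to0$.

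Moreover,
\begin{equation}\label{inner}
\|\psi w\|_{r\le\rho}\lesssim1\quad\text{and}\quad\ell\|U\|^2_{r\le8\rho_1}\to0,\qquad\text{if }h_*+q_*>0.
\end{equation}
The second assertion again follows from $e\to0$. If $q_*=0<h_*$, the first involves boundedly many cells. If $q_*>0$, use \eqref{part}. The cells that occur have $\rho'\lesssim\rho$ and $\sqrt{\rho'}\le\theta'\lesssim\sqrt\rho$. They satisfy $\ell'/\ell\lesssim(\rho'/\rho)^{1/2}$, so their masses are summable.

\medskip
\noindent{\bf Step 3: The case $h_*=0$ is impossible.}
Use the variable $y=\Psi(z,x)/\rho\in S_z$. On compact subsets of $\overline{S_z}\setminus\{0\}$, Lemma~\ref{lem-shell} and \eqref{growth} give
\begin{equation}\label{bounds}
\|\nabla_x^jV\|\lesssim(k\theta)^j\quad(j\le2),\qquad\|\partial_zV\|\lesssim k,\qquad\|(\Delta+k^2)V\|=o(k/\ell).
\end{equation}
Let $\fm$ be the weak limit of $|V|^2$ times the volume measure, pushed forward to the variables $(z,y)$, $y\ne0$. Let $\Pi\ge0$ be the corresponding limit of $h^2\Re(\partial_{y_i}V\cdot\partial_{y_j}\bar V)$, computed with Cartesian components. By \eqref{comm}, $(1-\tilde\chi)\psi w\to0$ on these sets. Therefore
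\[
\fm(\{1/2\le|y|\le1\})>0,\qquad\fm(\{L\le|y|\le2L\})\lesssim L^{2a}\quad(L\ge1).
\]

We derive two identities. The first is
\begin{equation}\label{id1}
\tr\Pi=\fn-2q_*(\gamma''\cdot y)\fm,\qquad|\fn|\le3\fm,\qquad\pm\fn\ge\fm/8\ \text{ if }\iota=\pm.
\end{equation}
On the faces, \eqref{BC} gives $|\partial_\nu V\cdot\bar V|\lesssim|V|^2$. For a test function $f(z,y)$, Green's formula, the trace inequality and \eqref{bounds} yield
\begin{equation}\label{Lag}
\int f\big(|\nabla V|^2-k^2|V|^2\big)=O(k/\ell)=o(k^2\theta^2).
\end{equation}
Expand $|\nabla V|^2$ by \eqref{metric} and divide by $k^2\theta^2$. The mixed terms and remainders are $O(\ell)$. This gives the formula in \eqref{id1}, with $\int f^2d\fn=\lim\langle\lambda fV,fV\rangle$. Here we used that $k^{-2}|\partial_zV|^2$ tends to $\fm$ when $q_*>0$. If $\tilde\psi=1$ on $\supp\psi^\iota$, then $\Lambda(1-\tilde\psi(\lambda))fV\to0$ by \eqref{comm}. The bounds on $\fn$ follow.

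The second identity holds for smooth fields $Z_0(z,y)\in\gamma'(z)^\perp$ that are tangent to $\partial S_z$ and compactly supported in $y\neq0$:
\begin{equation}\label{id2}
\int D_yZ_0:d\Pi=q_*\int\gamma''\cdot Z_0\,d\fm.
\end{equation}
To prove it, let $Z=Z^j\partial_{x_j}$ be defined by $Z\Psi=\rho Z_0$. Rellich's identity reads
\[
-\int(\mathrm{Lie}_Zg^{-1})(dV,d\bar V)-\int\dive Z\,(|\nabla V|^2-k^2|V|^2)
=-2\Re\int(\Delta+k^2)V\cdot Z\bar V-2\Re\int_\Gamma\partial_\nu V\cdot Z\bar V.
\]
The second and third integrals are $o(k^2\theta^2)$, by \eqref{Lag} and \eqref{bounds}. By \eqref{BC}, the boundary integrand is $O(\rho|V|(|V|+|\nabla_xV|))$, so its integral is $O(\rho k^2\theta^2)$. The tensor $-\mathrm{Lie}_Zg^{-1}$ has $zz$ entry $-2\rho\gamma''\cdot Z_0+O(\rho^2)$ and mixed entries $O(\rho)$. Its transverse part is $D_yZ_0+D_yZ_0^T+O(\rho)$. Dividing by $2k^2\theta^2$ gives \eqref{id2}.

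\smallskip
{\it Suppose that $q_*=0$.} Take $Z_0=f(|y|)y/|y|$, with $0\le f\le1$. Let $f$ vanish near zero, be nondecreasing on $[0,3]$ with $f'>0$ on $[1/8,2]$, equal one on $[3,L]$, and decrease to zero on $[L,2L]$ with slope $O(1/L)$. The eigenvalues of $D_yZ_0$ are $f'$ and $f/|y|$. By \eqref{id1} and \eqref{id2},
\[
\tr\Pi(\{1/4\le|y|\le2\})\lesssim L^{2a-1}\to0.
\]
By \eqref{cases} and \eqref{id1}, $\fm$ vanishes on this set, a contradiction.

\smallskip
{\it Suppose that $q_*>0$.} Take $Z_0=f(\nu_*\cdot y)\zeta(|y|/L)\nu_*$. Here $f$ is nondecreasing, zero below $1/2$ and one above $1$. The cut-off $\zeta$ is one on $[0,1]$ and zero beyond $2$. Put $N(L)=\int_{|y|\le L}f\,d\fm$. The term containing $f'$ is nonnegative, and $\tr\Pi\lesssim q_*L\,\fm$ on $|y|\le2L$ when $L\ge1/q_*$. Hence \eqref{curv} and \eqref{id2} give
\[
N(2L)-N(L)\ge c_0N(L)\qquad(L\ge1/q_*),
\]
where $c_0>0$ depends only on $\gamma''$ and $\nu_*$. We require $2^{2a}<1+c_0$. Since $N(L)\lesssim L^{2a}$, it follows that
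\begin{equation}\label{half}
\fm(\{\nu_*\cdot y\ge1\})=0.
\end{equation}

We now bring this information back to the cell, using Lemma~\ref{lem-int} with $\delta^2=T\ell/k$. For fixed $T$, we have $\delta=o(\rho)$ and $\delta^{-1}=o(k\theta)$. Consider packets centered in $\{\rho/4\le r\le2\rho,\ d\ge\eta\delta\}$. Let $\xi_\perp$ be the component of $\xi$ normal to $\gamma'$ at the center. Integration by parts, Plancherel's theorem and \eqref{bounds} show that the norm of $\cT V$ on $\{|\xi_\perp|>Lk\theta\}$ is at most $C/L+o(1)$, with $C$ independent of $\eta$ and $T$. By \eqref{offshell}, its norm on $\{||\xi|-k|>k/10\}$ is $o(1)$. Let $\mathcal A$ be the set of remaining $(x,\xi)$.

Move from $x$ a signed distance $\sigma\ell$ in the direction $\xi$, with $|\sigma|\le3T$. Since $\ell^2=q\rho$ and $\theta\ell=\rho$, Taylor's formula for $\gamma$ shows that the new point has
\[
y=-\tfrac12q\sigma^2\gamma''+O(1+LT)+o(1).
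\]
Thus $N_1\subset\{r\le C_{L,T}\rho\}$. On $N_2$ we have $|\sigma|\ge0.9T$. By \eqref{curv}, $N_2\subset\{\nu_*\cdot y\ge1\}$ once $T$ is large in terms of $L$. Then $\|V\|_{N_2}\to0$ by \eqref{half}, and $\|V\|_{N_1}\le C_{L,T}$ by \eqref{growth} and \eqref{inner}. On $N_1$ we have $k\theta r\gtrsim k\theta\eta\delta\to\infty$. Summing \eqref{sh2} over shells and using \eqref{inner}, we find
\[
\delta^2\|(\Delta+k^2)V\|_{N_1}\le C_{L,T}\,\ell\|U\|_{r\le8\rho_1}\to0.
\]
Lemma~\ref{lem-int}, with $\eps$ arbitrary, gives $\|\cT V\|_{\mathcal A}\to0$.

Given $\eta_0>0$, take $\eta=\eta_0/(2\sqrt T)$, use \eqref{Planch}, and let $L\to\infty$. We see that $V\to0$ on the part of the cell where $d\ge\eta_0(\ell/k)^{1/2}$. On the rest of the cell its norm is $O(\eta_0^{1/2})$, by \eqref{layer}. This contradicts $m=1$.

\medskip
\noindent{\bf Step 4: The case $h_*>0$ is impossible.}
We freeze both $z$ and the frequency along the edge. Take $\beta\in C_c^\infty(\R)$ with $2\pi\|\beta\|^2=1$. Put $\lambda(\xi)=(k^2-\xi^2)/(k\theta)^2$ and
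\[
\cG f(z_0,\xi)=\psi^\iota(\lambda(\xi))\,\ell^{-1/4}\int f(z)\,\beta\Big(\frac{z-z_0}{\sqrt\ell}\Big)e^{-i\xi z}dz.
\]
The window has width $\sqrt\ell$ in $z$ and $1/\sqrt\ell$ in frequency, while $\lambda(\xi)$ varies on the scale $1/\tau\ge1/\ell$. By Plancherel's theorem and Taylor's formula, the relations
\[
\cG(bf)=b(z_0)\cG f,\qquad\cG(\lambda f)=\lambda(\xi)\cG f,\qquad\cG(k^{-1}\partial_zf)=ik^{-1}\xi\,\cG f,\qquad\|\cG f\|=\|\psi f\|
\]
hold with errors $O(\sqrt\ell\,\|\Lambda^{-1}f\|)$ in $L^2(dz_0d\xi)$, for smooth $b$.

Apply $\cG$ to the equation for $Pw$, to \eqref{long}, to the two divergence equations in \eqref{first} multiplied by $\chi$, to their duals, and to the relations defining $\sD,\sB$. Rescale $x=\rho X$. In the longitudinal equations use the unknowns $\theta^{-1}\chi(E_z,H_z,\sD^z,\sB^z)$. By Lemmas~\ref{lem-shell} and \ref{lem-long}, all freezing errors are $O_L(\sqrt\ell\,\|U\|_{r\le8\rho_1})$. They are measured in $L^2(1/L<|X|<L)$ for $P$, and in $L^2(|X|<L)$ for the other equations, under the divergence in the case of \eqref{long}. The last two terms of \eqref{P}, the source $Pw$, and the last two terms of $\mathfrak r$ obey the same bound. By \eqref{inner}, all these errors tend to zero.

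Next, $\iint\|\cG w\|^2_{r\le\rho}\,dz_0d\xi\ge1-o(1)$. By \eqref{growth} and \eqref{inner},
\[
\iint\sum_{j\ge0,\ 2^j\rho\le\rho_1}2^{-3aj}\|\cG w\|^2_{r\le2^j\rho}\,dz_0d\xi\lesssim1.
\]
Let $L=L_n\to\infty$ slowly. Averaging as in Step 2, we find $(z_0,\xi)$ and a normalization $u_n(X)=c_n\cG w(z_0,\xi,\rho X)$ such that
\[
\|u_n\|_{|X|\le1}=1,\qquad\|u_n\|^2_{|X|\le L}\lesssim L^{3a}\quad(1\le L\le L_n),
\]
and all errors in the frozen equations tend to zero. We may assume that $z_0$ converges and that $\lambda(\xi)\to\lambda_*\in\supp\psi^\iota$.

The frozen equation \eqref{P} bounds $u_n$ in $H^2$ on shells. The proof of Lemma~\ref{lem-long}, applied to the frozen equations, then bounds $\theta^{-1}(E_z,H_z)$ in $H^1$ and $\theta^{-1}(\sD^z,\sB^z)$ in $L^2$ on bounded subsets of $\Sigma$. Here we keep the same letters for the frozen fields. By \eqref{first} and its dual, Lemma~\ref{lem-W} applies to $E_\perp$ and $H_\perp$. Thus $u_n$ converges strongly in $L^2$ on bounded sets, including the tip of the sector. The limit is nonzero. In the variable $y=\Psi(z_0,X)$, its Cartesian components $u$ satisfy
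\begin{equation}\label{limit}
h_*^2\Delta u+(\lambda_*-2q_*\gamma''\cdot y)u=0\ \text{ in }S_{z_0},\qquad\|u\|^2_{|y|<L}\lesssim L^{3a}.
\end{equation}
If $q_*>0$, this contradicts Lemma~\ref{lem-Stark}, by \eqref{curv} and $3a<1/2$.

If $q_*=0$, then $\lambda_*\ne0$ by \eqref{cases}, and $\mathfrak r$ disappears in the limit. Let $v$ be the limit of $\theta^{-1}E_z$ or of $\theta^{-1}H_z$. By \eqref{long} and \eqref{first}, it is an $H^1_{\rm loc}$ solution of $h_*^2\Delta v+\lambda_*v=0$, with the Dirichlet or the Neumann condition respectively. The second equation of \eqref{first} and its dual also give
\[
\Big|\int vf\,dy\Big|\lesssim\int|u|\,|\nabla f|\,dy
\]
for compactly supported $f\in H^1$, vanishing on the sides in the Dirichlet case.

Each angular Fourier coefficient of $v$ is a multiple $c$ of a regular Bessel function. If $\lambda_*<0$, that function grows exponentially, so $c=0$. If $\lambda_*>0$, take for $f$ the corresponding mode cut off at radius $L$. We get $|c|L\lesssim L^{3a/2}L^{1/2}$, so again $c=0$. Hence $v=0$. By \eqref{first} and its dual, the limiting transverse fields are free of curl and divergence, and the longitudinal ones vanish. Thus $\Delta u=0$, and \eqref{limit} gives $u=0$. This last contradiction proves the proposition. \qed

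\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sc-proof}

We use the limiting absorption principle in exterior Lipschitz domains \cite{PWW}. The operator $A$ has no nonzero eigenvalue. For real $k\ne0$, the limits $R_\pm(k)=(A-k\mp i0)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ exist, with bounds locally uniform in $k$. In particular the spectrum is absolutely continuous away from zero. For $k>0$, the solution of \eqref{Max} is $R_+(k)(iF_2,-iF_1)$.

We also use that the cut-off resolvents of the free Maxwell operator $A_0$ are bounded for $k\ge1$. This follows from
\[
(A_0-k)^{-1}=(A_0+k+k^{-1}\nabla\dive)(-\Delta-k^2)^{-1}
\]
and the classical $O(k^{j-1})$ bounds from $L^2_{\rm comp}$ to $H^j_{\rm loc}$, $j\le2$, for the last factor.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm1}.}
Let $R_0=R+1$, and take $\chi\in C_c^\infty(B_{R_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. Put $T=\chi R_+(k)\chi$, so that $T^*=\chi R_-(k)\chi$. Suppose that $t=\|T\|\to\infty$ along a sequence $k\to\infty$. We construct fields satisfying \eqref{T1} and \eqref{T2} with $\|\chi U\|\ge1/2$. This contradicts Propositions~\ref{pro-int}--\ref{pro-edge}.

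Let $\|f\|=1/t$ and $U^\pm=R_\pm(k)\chi f$. Then $\|\chi U^\pm\|\le1$. Cutting off near $K$ and using the free resolvent, we get $\|U^\pm\|_{B_{R'}}\le C_{R'}$ for all $R'$. By Poynting's theorem, the squared norms of the far fields are $O(|\Im\langle Tf,f\rangle|)=O(1/t)$. We claim that
\begin{equation}\label{annulus}
\|U^\pm\|_{B_{R'}\setminus B_{2R_0}}\le C_{R'}(t^{-1/2}+k^{-1}).
\end{equation}

Let $v(r)/r$ be a spherical harmonic coefficient of degree $l$ of a Cartesian component, and put $L=l(l+1)$. Then $v''+(k^2-L/r^2)v=0$ for $r\ge R_0$. The quantity $|v'|^2+(k^2-L/r^2)|v|^2$ is nondecreasing, with limit $2k^2\lim_{r\to\infty}|v|^2$. If $L\le2k^2R_0^2$, it follows that $|v(r)|^2\le4\lim|v|^2$ for $r\ge2R_0$. If $L>2k^2R_0^2$, then $(|v|^2)''\ge k^2|v|^2/2$ on $[R_0,5R_0/4]$. Also, $|v|^2$ is nonincreasing, being a multiple of $|kr\,h_l^{(1)}(kr)|^2$. Hence $|v(r)|^2\lesssim k^{-2}\int_{R_0}^{5R_0/4}|v|^2$ for $r\ge2R_0$. Summation gives \eqref{annulus}.

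One of $\Re T$ and $\Im T$ has norm at least $t/2$. If $\Im T$ does, take $U=U^+-U^-$ for a nearly maximizing $f$. It solves $AU=kU$ and has the required properties.

Otherwise, $\Re T$ has an approximate eigenvalue $1/\eps$ with $|\eps|\le2/t$. At fixed $k$, let $f_j$ be approximate eigenvectors of norm $1/t$, and put $U_j=(U_j^++U_j^-)/2$. Then $(A-k-\eps\chi^2)U_j\to0$ in $L^2$. By Lemma~\ref{lem-W}, a subsequence converges in $L^2$ on bounded sets. Its limit $U$ satisfies the boundary condition, the bound \eqref{annulus}, and
\[
AU=(k+\eps\chi^2)U,\qquad\|\chi U\|\ge1/2.
\]
Thus \eqref{T1} holds with frequency $k+\eps$. Interior regularity gives $\|\nabla U\|\lesssim k$ on $\supp\nabla\chi$. Taking the curl of the equations, we find $\|(\Delta+(k+\eps)^2)U\|_{\Omega\cap B_{R'}}\lesssim|\eps|k=o(k)$. So \eqref{T2} holds as well. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2}.}
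By Theorem~\ref{thm1} and complex conjugation, the spectral density of $A$, cut off to $B_{3R}$, is bounded for $|k|\ge1$. Plancherel's theorem in time gives
\[
\int_\R\|e^{-itA}1_{|A|\ge1}f\|^2_{B_{3R}}\,dt\lesssim\|f\|^2.
\]
The operator $1_{B_{3R}}1_{0<|A|<1}$ is compact by Lemma~\ref{lem-W}. On the continuous subspace, time averages of a compact operator tend to zero in norm \cite[Theorem XI.115]{RS}. Therefore
\begin{equation}\label{avg}
\frac1T\int_0^T\|e^{-itA}f\|^2_{B_{3R}}\,dt\le\eps(T)\|f\|^2\quad\text{for }f\perp\ker A,\qquad\lim_{T\to\infty}\eps(T)=0.
\end{equation}

We finish with the Lax--Phillips semigroup \cite[Chapters III and VI]{LP}. Let $\cD_\pm$ be the spaces of divergence free fields in $L^2(\R^3)^6$ whose free evolution vanishes for $|x|<R+|t|$, $\pm t\ge0$. They are orthogonal, and $e^{-2iRA_0}$ maps the divergence free fields orthogonal to $\cD_-$ into $\cD_+$. Let $P_+$ be the orthogonal projection onto $\cD_+^\perp$. Then $Z(t)=P_+e^{-itA}$ is a contraction semigroup on
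\[
\mathcal K=L^2(\Omega)^6\ominus(\ker A\oplus\cD_+\oplus\cD_-).
\]

Let $f\in L^2(\Omega)^6$ be orthogonal to $\ker A$ and to $\cD_-$. Write its zero extension as $f_0+\nabla p$, with $f_0$ divergence free. The divergence of $f$ is supported in $K$. Cutting off $p$ and using Sobolev's inequality, we get $\|\nabla p\|\lesssim\|f\|_{B_R}$. Moreover, $P_+e^{-2iRA_0}f_0=0$. By finite speed of propagation, $e^{-2iRA}-e^{-2iRA_0}$ annihilates data supported outside $B_{3R}$. Hence
\[
\|P_+e^{-2iRA}f\|\lesssim\|f\|_{B_{3R}}.
\]

Apply this to $e^{-itA}f$ with $f\in\mathcal K$, and average over $0\le t\le T$. By \eqref{avg}, $\|Z(T+2R)\|^2\lesssim\eps(T)$. The left side is thus less than one for large $T$, and so $\|Z(t)\|\le Ce^{-ct}$.

The elements of $\ker A$ are pairs of gradients, with the electric potential constant on $\Gamma$. The hypotheses on $U_0$ therefore give $U_0\perp\ker A$. Since the elements of $\cD_\pm$ vanish in $B_R$, we have $U_0\in\mathcal K$ and $e^{-itA}U_0=Z(t)U_0$ in $B_R$. The theorem follows. \qed

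\end{document}
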